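\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Simple wavelet sets and matrices with a scalar power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every expansive real $n\times n$ matrix with a scalar power is shown to have a wavelet set that is a finite union of convex polytopes. This removes the hypothesis on singular values from a theorem of Merrill and proves the sufficiency half of her conjecture. The necessity half is false in every dimension $n\geq 2$, and fails even for integer matrices when $n\geq 3$. For integer matrices we prove a substitute: such a wavelet set can exist only if the determinant is $\pm2$ or some power of the matrix is diagonalizable over $\Q$.
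\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq 2$, and let $A$ be a real $n\times n$ matrix that is \textit{expansive}, meaning that its eigenvalues lie outside the closed unit disk. A measurable set $W\subset\R^n$ is a \textit{wavelet set} for $A$ if the functions $|\det A|^{j/2}\psi(A^j\cdot-k)$, $j\in\Z$, $k\in\Z^n$, form an orthonormal basis of $L^2(\R^n)$ when $\widehat\psi=\one_W$. Throughout, $B=A^*$ denotes the transpose. The definition amounts to two tiling conditions:
$$\sum_{k\in\Z^n}\one_W(x+k)=1\quad\mbox{and}\quad\sum_{j\in\Z}\one_W(B^jx)=1\qquad\mbox{for a.e. }x\in\R^n.$$

Dai, Larson and Speegle \cite{dls} proved that every expansive matrix has a wavelet set, and Bownik and Speegle \cite{bs} have since settled the existence problem for all invertible matrices. Their sets come from infinite processes. A wavelet set is called \textit{simple} if it is a finite union of convex sets. Simple wavelet sets in the plane were found by Gabardo and Yu \cite{gy} for dilation by $2$, and by Merrill for all scalar dilations \cite{m1} and for certain matrix dilations \cite{m2}. The paper \cite{m2} also exhibits $2\times2$ matrices that have none. In \cite{m3}, Merrill used Stein's notched cube \cite{ss} to treat scalar dilations in every dimension, as well as matrices that have a scalar power and whose singular values all exceed $\sqrt n$.

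Merrill conjectured in \cite{m3} that an expansive matrix with $|\det A|\neq2$ has a simple wavelet set if and only if $A^p$ is a scalar matrix for some integer $p\geq1$. We decide both halves of this conjecture.

Section 2 recalls Stein's tiling and uses notched boxes to disprove necessity. Theorem \ref{counter} gives counterexamples in every dimension $n\geq2$. For $n\geq3$ they can be taken to be integer matrices of determinant $\pm4$, with a wavelet set made of two parallelotopes.

Section 3 proves sufficiency. Our main result, Theorem \ref{main}, states that \textit{every expansive real matrix with a scalar power has a simple wavelet set}. Nothing is assumed about the singular values or the arithmetic of the entries. The construction of \cite{m3} needs a parallelotope $P$ with $B^{-1}P\subset P$, which need not exist. We instead reduce to scalar dilation on a cone, and fill the cone with the dilates of a thin needle.

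Section 4 shows what survives of necessity for integer matrices. By Theorem \ref{necessary}, \textit{if an expansive integer matrix has a simple wavelet set, then its determinant is $\pm2$ or one of its powers is diagonalizable over $\Q$}. Consequently the conjecture does hold for integer matrices whose characteristic polynomial is irreducible, or whose eigenvalues all have the same modulus. We do not obtain a classification of all matrices with simple wavelet sets; the remaining cases are described at the end.

\section{Tiling with notched boxes}

Equalities and inclusions of sets are understood up to null sets. A set is \textit{polyhedral} if it is a finite union of bounded convex polytopes. This class is closed under unions, intersections, differences and invertible affine maps. Write $e_1,\dots,e_n$ for the standard basis, with indices read modulo $n$. Let $u=(1,\dots,1)$ and $Q=[0,1]^n$, and let $C$ be the matrix with $Ce_j=e_{j+1}$.

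We use two elementary facts without comment. If $S$ is a bounded neighborhood of the origin and $S\subset BS$, then $BS\setminus S$ tiles $\R^n$ under dilation by $B$. If a set $X$ tiles under translation by a lattice $L\Z^n$ and under dilation by $M$, then $L^{-1}X$ is a wavelet set for $(L^{-1}ML)^*$.

The first lemma is due to Stein \cite{ss}, and the proof given here to Kolountzakis \cite{kol}.

\begin{lemma}\label{stein}
Let $0<\alpha_j<1$ for $j=1,\dots,n$, and let $R=\prod_j[0,\alpha_j]$. Then $Q\setminus R$ tiles $\R^n$ under translation by the lattice spanned by the vectors $e_j-\alpha_{j+1}e_{j+1}$.
\end{lemma}

\begin{proof}
The measure of $Q\setminus R$ and the covolume of the lattice both equal $1-\prod_j\alpha_j$. It therefore suffices to show that $\widehat{\one_Q}(\xi)=\widehat{\one_R}(\xi)$ for each nonzero $\xi$ in the dual lattice. Such a $\xi$ satisfies $\xi_j-\alpha_{j+1}\xi_{j+1}\in\Z$ for all $j$. If no $\xi_j$ vanishes, the two transforms are
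$$\prod_j\frac{1-e^{-2\pi i\xi_j}}{2\pi i\xi_j}\quad\mbox{and}\quad\prod_j\frac{1-e^{-2\pi i\alpha_j\xi_j}}{2\pi i\xi_j},$$
and their numerators agree up to order. Otherwise there are indices $j,j'$ with $\xi_j\neq0=\xi_{j+1}$ and $\xi_{j'}=0\neq\xi_{j'+1}$. Then $\xi_j$ and $\alpha_{j'+1}\xi_{j'+1}$ are nonzero integers, so both transforms vanish.
\end{proof}

Taking all $\alpha_j$ equal gives Merrill's notched parallelotope \cite[Lemma 2.2]{m3}, with the notch at the opposite vertex.

\begin{lemma}\label{par}
For $0<\alpha<1$ let $P_\alpha=(I-\alpha C)^{-1}Q$. Then $P_\alpha\setminus\alpha P_\alpha$ tiles $\R^n$ under translation by $\Z^n$. Moreover $P_\alpha\subset(1-\alpha)^{-1}Q$, and any given compact subset of $(0,1)^n$ lies in $P_\alpha$ once $\alpha$ is small enough.
\end{lemma}

\begin{proof}
By Lemma \ref{stein}, $Q\setminus\alpha Q$ tiles under $(I-\alpha C)\Z^n$. Apply the matrix $(I-\alpha C)^{-1}=\sum_{j\geq0}\alpha^jC^j$, which tends to $I$ as $\alpha\to0$.
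\end{proof}

Merrill observed that a suitably placed notched parallelotope is a wavelet set for a negative scalar \cite[Theorem 2.3]{m3}. Her observation does not depend on the notch having equal sides, and this already refutes necessity. To get integer matrices we also need the tiling lattice to be invariant.

\begin{theorem}\label{counter}
{\rm(a)} For any real numbers $a_1,\dots,a_n>1$, some matrix with eigenvalues $-a_1,\dots,-a_n$ has a simple wavelet set. The matrix is rational if the $a_j$ are.

{\rm(b)} For every $n\geq3$ there is an expansive integer matrix $A$ with $|\det A|=4$ and no scalar power that has a wavelet set equal to the union of two parallelotopes.
\end{theorem}

\begin{proof}
(a) Put $\alpha_j=1/a_j$ and $M=-\operatorname{diag}(a_1,\dots,a_n)$. The unit cube
$$S=\prod_j\left[\frac{-\alpha_j}{1+\alpha_j},\frac1{1+\alpha_j}\right]\quad\mbox{satisfies}\quad M^{-1}S=\prod_j\left[\frac{-\alpha_j}{1+\alpha_j},\frac{\alpha_j^2}{1+\alpha_j}\right].$$
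Thus $M^{-1}S$ is a box with sides $\alpha_j$ in the lower corner of $S$, and it contains the origin in its interior. So $S\setminus M^{-1}S$ tiles under dilation by $M$, and under translation by the lattice of Lemma \ref{stein}.

(b) Let $M(x_1,\dots,x_n)=(-2x_{n-1},x_1,\dots,x_{n-2},-2x_n)$. Its eigenvalues are $-2$ and the roots of $z^{n-1}=-2$. Hence $M$ is expansive and $|\det M|=4$. Since $n\geq3$, the eigenvalues have two different moduli, so no power of $M$ is scalar.

Let $S=[-\frac13,\frac23]^n$. Because $-2[-\frac13,\frac23]=[-\frac43,\frac23]$, the box $MS$ contains $S$, and
$$X=MS\setminus S=(S-e_1)\cup(S-e_n)\cup(S-e_1-e_n).$$
This is a union of two boxes, and it tiles under dilation by $M$. Define $\chi:\Z^n\to\Z/3\Z$ by $\chi(x)=x_1+\dots+x_{n-1}-x_n$, and let $\Lambda=L\Z^n$ be its kernel. The values of $\chi$ at $-e_1$, $-e_n$ and $-e_1-e_n$ are $-1$, $1$ and $0$. So $X$ tiles under translation by $\Lambda$. Finally, $\chi\circ M=\chi$ because $-2\equiv1\pmod3$. Thus $M\Lambda\subset\Lambda$, and $A=(L^{-1}ML)^*$ is an integer matrix with wavelet set $L^{-1}X$.
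\end{proof}

\begin{example}{\rm
Part (a) with $(a_1,a_2)=(2,3)$, and part (b) with $n=3$ and the basis $(1,-1,0)$, $(1,0,1)$, $(0,0,3)$ of $\Lambda$, give the counterexamples
$$A^*=\frac15\begin{pmatrix}-9&-3\\2&-16\end{pmatrix}\quad\mbox{and}\quad A^*=\begin{pmatrix}-1&-1&0\\3&1&0\\-1&-1&-2\end{pmatrix}.$$
Their eigenvalues are $-2,-3$ and $\pm i\sqrt2,-2$, respectively.}
\end{example}

\section{Notched parallelotopes with needles}

Suppose $B^p=dI$. Then $B$ acts on rays as a finite cyclic group, so it is enough to tile a fundamental cone for this group under dilation by the scalar $d$. Passing to such a cone is a familiar step in the construction of wavelet sets; see for instance \cite{m4}. The difficulty is to keep the number of pieces finite for an arbitrary cone.

We place a notched parallelotope far from the origin, where its dilates do not overlap. As in \cite{m3}, a satellite accounts for the notch. The cone is filled by the dilates of a thin needle at the origin, and a copy of this needle must then be cut out of the parallelotope. The translation tiling requires this hole to begin at a lattice point, while the dilation tiling requires it to begin at $d$ times a lattice point. For irrational $d$ these two positions differ. We reconcile them by also removing the piece that lies between the two positions, and shifting it, modulo $\Z^n$, by exactly the length of the needle.

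\begin{theorem}\label{cone}
Let $d>1$ be real, and let $K\subset\R^n$ be a convex polyhedral cone with apex $0$ and nonempty interior. There is a polyhedral set $W$ that tiles $\R^n$ under translation by $\Z^n$ and whose dilates $d^jW$, $j\in\Z$, tile $K$.
\end{theorem}

\begin{proof}
For integers $j,q\geq1$ and $l$, put
$$\alpha=d^{-j-q},\qquad c=\frac{d^{-q}\,l}{1-\alpha},\qquad P=cu+P_\alpha,\qquad R=cu+\alpha P_\alpha.$$
By Lemma \ref{par}, $P\setminus R$ tiles under translation by $\Z^n$. The value of $c$ is chosen so that
\begin{equation}\label{notch}
R=d^{-q}(d^{-j}P+lu).
\end{equation}

The case $K=\R^n$ is Merrill's. Take $j=1$, let $q\to\infty$, and choose $l$ so that $c\to-\frac12$. For large $q$ the origin is interior to $P$ and $R$ misses $d^{-1}P$. By \eqref{notch}, the set $(P\setminus(R\cup d^{-1}P))\cup(d^{-1}P+lu)$ then has both tiling properties.

Now let $K\neq\R^n$. The interior of $K$ contains a primitive lattice vector. After a change of coordinates in $GL_n(\Z)$, we may assume that this vector is $u$. Then $K=\{\varphi\geq0\}$, where $\varphi$ is the minimum of finitely many linear functionals, each taking the value $1$ at $u$. Thus $\varphi$ is positively homogeneous and $\varphi(x+tu)=\varphi(x)+t$. Let $\mu$ be the maximum of $|\varphi|$ on $[-1,1]^n$, and let $\varepsilon=\frac1{10(\mu+1)}$. Define the cylinder and the needles
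$$D=\{x:|x_i-x_1|\leq\varepsilon\mbox{ for all }i\},\qquad T[s,t]=\{x\in D:s\leq\varphi(x)\leq t\}.$$
A point $x\in D$ differs from $\varphi(x)u$ by at most $(\mu+1)\varepsilon$ in each coordinate. So the needles are polyhedral and satisfy
$$T[s,t]\subset[s-\tfrac1{10},t+\tfrac1{10}]^n,\qquad T[s,t]+t'u=T[s+t',t+t'].$$

We choose the parameters in three steps.

First, choose positive integers $a,b$ such that
$$db=a+\eta,\qquad 0\leq\eta<\tfrac14,\qquad a+\mu<d(a-\mu),$$
with $\eta=0$ if $d$ is rational. This is possible because the fractional part of $db$ is less than $\frac14$ (and is $0$ in the rational case) for arbitrarily large $b$. On the cube $Z=au+[-1,1]^n$ we have $|\varphi-a|\leq\mu$.

Second, choose $j$ so large that $d^{-j}Z\subset D$ and the nonempty interval
$$J=\left(d^{-j}(a+\mu),\;d^{1-j}(a-\mu)\right)$$
lies in $(0,\frac14)$. If $d$ is irrational, require also that $d^j$ be irrational. This holds for at least one of any two consecutive exponents.

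Third, choose $q$ and $l$. If $d$ is irrational, we allow only those integers $l$ for which the fractional part of $d^jl$ lies in $J$. Since an irrational rotation is minimal, these integers have bounded gaps. If $d$ is rational, we allow every $l$. In either case we can let $q\to\infty$ and pick allowed values of $l$ so that $c\to a-\frac14$. By Lemma \ref{par}, for large $q$ we have
\begin{equation}\label{fit}
P\subset Z\qquad\mbox{and}\qquad T[a,a+\tfrac12]\subset[a-\tfrac1{10},a+\tfrac35]^n\subset P\setminus R.
\end{equation}
Fix such $q$ and $l$. Let $h\in J$ be the fractional part of $d^jl$ if $d$ is irrational, and any element of $J$ otherwise.

Put
$$U=T[0,h],\qquad \Sigma=T[a,a+\eta],\qquad G=T[a,a+\eta+h],\qquad V=d^{-j}(P\setminus\Sigma).$$
By \eqref{fit}, $\Sigma\subset G\subset P\setminus R$. The set $U$ is a bounded neighborhood of the origin relative to $K$, and $d^{-1}U\subset T[0,h/d]\subset U$. Hence the dilates of $U\setminus d^{-1}U$ tile $K$. Since $h\in J$, we have $h/d<\varphi<h$ on $d^{-j}Z$. Therefore
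$$V\subset d^{-j}Z\subset U\setminus d^{-1}U.$$
The set $W$ is the union of the five polyhedral sets
\begin{gather*}
W_1=P\setminus(R\cup G),\qquad W_2=U\setminus(d^{-1}U\cup V),\\
W_3=V+lu,\qquad W_4=d^{-1}U+bu,\qquad W_5=\Sigma+d^jl\,u.
\end{gather*}

We first check tiling under translation. The sets $W_2$, $W_3-lu$ and $W_4-bu$ partition $U$, and $U+au=T[a,a+h]$. If $d$ is irrational, then $d^jl-h\in\Z$, so $W_5$ is a lattice translate of $T[a+h,a+h+\eta]$. If $d$ is rational, both of these sets are null. So lattice translates of $W_2,\dots,W_5$ partition $G$, and together with $W_1$ they partition $P\setminus R$. This proves that
$$\sum_{k\in\Z^n}\sum_{s=1}^5\one_{W_s}(x+k)=1\quad\mbox{a.e.}$$
In particular, the five sets are disjoint and $W$ tiles under translation.

We now check tiling under dilation. We have
$$dW_4=U+db\,u=T[a+\eta,a+\eta+h]=G\setminus\Sigma.$$
The sets $W_3$ and $d^{-j}W_5=d^{-j}\Sigma+lu$ partition $d^{-j}P+lu$. By \eqref{notch}, $d^{-q}W_3$ and $d^{-q-j}W_5$ therefore partition $R$. So $W_1$ and dilates of $W_3,W_4,W_5$ partition $P\setminus\Sigma$. A further dilation by $d^{-j}$ carries these four sets onto a partition of $V$. Together with $W_2$ they then partition $U\setminus d^{-1}U$. Hence the dilates of $W$ tile $K$.
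\end{proof}

\begin{theorem}\label{main}
Let $A$ be an expansive real $n\times n$ matrix with a positive integer power that is scalar. Then $A$ has a wavelet set that is a finite union of convex polytopes.
\end{theorem}

\begin{proof}
Squaring if necessary, some power of $B=A^*$ is a positive scalar. Let $p\geq1$ be least such that $B^p=dI$ with $d>0$. Then $d>1$, and $O=d^{-1/p}B$ has order exactly $p$. By averaging, choose an inner product invariant under $O$. Choose also a nonzero vector $w$ that is fixed by none of $O,\dots,O^{p-1}$. The Dirichlet cone
$$K=\{x:\langle x,w\rangle\geq\langle x,O^sw\rangle\mbox{ for }0\leq s<p\}$$
is convex and polyhedral, and it contains $w$ in its interior. The cones $B^sK=O^sK$, $0\leq s<p$, tile $\R^n$: for almost every $x$, exactly one of the distinct vectors $O^sw$ has the largest inner product with $x$.

Let $W$ be given by Theorem \ref{cone} for $d$ and $K$. It tiles under translation by $\Z^n$. For each $s$, the sets $B^{s+pj}W=B^sd^jW$, $j\in\Z$, tile $B^sK$. So $W$ tiles $\R^n$ under dilation by $B$.
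\end{proof}

\begin{example}{\rm
Let $A$ be $\theta$ times the rotation of the plane by $2\pi/5$, where $\theta>1$. Theorem \ref{main} gives a simple wavelet set for every such $\theta$, whereas the singular value condition of \cite{m3} requires $\theta>\sqrt2$. The theorem also covers the companion matrix of $z^n-3$, an integer matrix with $1$ as a singular value.}
\end{example}

\section{Integer matrices}

To obtain a necessary condition we study the periodization of the scaling set $S=\bigcup_{j\geq1}B^{-j}W$. This is the dimension function of the wavelet \cite{brs}. A simple wavelet set may touch the origin, so we must first show that $S$ has only finitely many faces.

\begin{lemma}\label{poly}
If $W$ is a simple wavelet set for an expansive matrix $A$, then $W$ and $S=\bigcup_{j\geq1}B^{-j}W$ are polyhedral.
\end{lemma}

\begin{proof}
Write $W$ as a finite union of convex sets $X_s$, discarding those with empty interior. The others have finite measure, so they are bounded and lie in some cube $Z$. Fix $s$. Only finitely many sets $X_t+k$ with $0\neq k\in\Z^n$ meet $Z$, and each can be separated from $X_s$ by a hyperplane. Intersecting $Z$ with the corresponding half-spaces gives a convex polytope that contains $X_s$ and misses every $W+k$ with $k\neq0$. Since $W$ tiles, this polytope lies in $W$. Thus $W$ is polyhedral.

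The set $S$ is bounded, and outside any neighborhood of the origin it agrees with a finite union of the sets $B^{-j}W$. It remains to examine $S$ near the origin. Choose an ellipsoid $E$ centered at $0$ with $B^{-1}E\subset E$, so small that $W\cap E=W_0\cap E$ for a (possibly empty) union of rays $W_0$. For $j\geq0$ we then have $B^jW\cap E=B^jW_0\cap E$. By the dilation tiling,
$$S\cap E=E\setminus\bigcup_{j\geq0}B^jW_0,$$
so $\one_S$ is constant along rays within $E$. On the shell $E\setminus\frac12E$, the function $\one_S$ is constant on the cells of a finite hyperplane arrangement. Being constant along rays, it cannot jump there across a hyperplane that misses the origin. Hence $S$ agrees in $E$ with a finite union of polyhedral cones.
\end{proof}

The next proof follows the jumps of the dimension function along flags of affine subspaces. These iterated jumps are pointwise versions of the Hadwiger functionals that Lev and Liu \cite{ll} used to characterize lattice multi-tilings.

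\begin{theorem}\label{necessary}
Let $A$ be an expansive integer matrix that has a simple wavelet set. Then either $|\det A|=2$, or some positive integer power of $A$ is diagonalizable over $\Q$.
\end{theorem}

\begin{proof}
Let $\delta=|\det A|$, let $S$ be as in Lemma \ref{poly}, and put $m(x)=\sum_{k\in\Z^n}\one_S(x+k)$. For $p\geq1$, the set $B^pS$ is the disjoint union of $S,W,BW,\dots,B^{p-1}W$. Since $B^jW$ tiles under $B^j\Z^n$, periodizing gives the consistency equation
\begin{equation}\label{cons}
\sum_{k\in\Z^n/B^p\Z^n}m(B^{-p}(x+k))=m(x)+1+\delta+\dots+\delta^{p-1}.
\end{equation}
If $m$ is constant, the case $p=1$ reads $(\delta-1)m=1$, and so $\delta=2$. Assume from now on that $m$ is not constant.

A \textit{step function} on an affine space is a locally finite integer combination of characteristic functions of polytopes, considered modulo null sets. Its jump across a hyperplane, once a positive side is chosen, is a step function on that hyperplane. An \textit{$r$-flag} $\Phi$ is a chain $E_r\subset E_{r+1}\subset\dots\subset E_n=\R^n$ of affine subspaces with $\dim E_i=i$. For a step function $f$ on $\R^n$, taking successive jumps across $E_{n-1},\dots,E_r$ produces a step function $f_\Phi$ on $E_r$. The choice of sides affects only its sign. Write $V_\Phi$ for the linear subspace parallel to $E_r$, and call $\Phi$ \textit{active} if $m_\Phi\neq0$.

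Since $S$ is polyhedral, $(\one_S)_\Phi$ has bounded support and vanishes for all but finitely many flags. Also $m_\Phi(x)=\sum_k(\one_S)_{\Phi+k}(x+k)$, and $\Phi+k=\Phi$ exactly when $k\in V_\Phi$. This has two consequences:
\begin{itemize}
\item[(i)] the active flags fall into finitely many classes modulo $\Z^n$;
\item[(ii)] $m_\Phi$ is supported within a bounded distance of the span of $\Z^n\cap V_\Phi$.
\end{itemize}

For $r<n$, taking jumps in \eqref{cons} removes the constant. With sides transported by the affine maps involved, we get
\begin{equation}\label{jump}
m_\Phi(x)=\sum_{k\in\Z^n/B^p\Z^n}m_{B^{-p}(\Phi+k)}(B^{-p}(x+k)).
\end{equation}
Because $B$ is an integer matrix, it acts on classes of flags. The case $p=1$ of \eqref{jump} shows that every active class is the image under $B$ of an active class. By (i), $B$ therefore permutes the active classes. Fix $p$ so that $B^p$ fixes each of them. Then $B^pV_\Phi=V_\Phi$ for each active $\Phi$, and only flags in the class of $\Phi$ contribute to \eqref{jump}.

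We claim that \textit{if $\Phi$ is an active $r$-flag with $1\leq r<n$, then $m_\Phi$ is not constant}. Suppose it is constant. By (ii), $\Lambda=\Z^n\cap V_\Phi$ spans $V_\Phi$. The indices $k$ for which $B^{-p}(\Phi+k)$ is in the class of $\Phi$ form one coset of
$$(\Lambda+B^p\Z^n)/B^p\Z^n\cong\Lambda/B^p\Lambda.$$
The corresponding flags, with their sides, are lattice translates of one another. So they all contribute the same constant $\pm m_\Phi$ to \eqref{jump}, which forces $[\Lambda:B^p\Lambda]=1$. But this index is $|\det(B^p|_{V_\Phi})|$, which exceeds $1$ because $B$ is expansive. The claim follows.

Finally, we show by induction on $r\geq1$ that \textit{$V_\Phi$ is spanned by rational eigenvectors of $B^p$ for every active $r$-flag $\Phi$}.

For $r=1$, the line $V_\Phi$ is an eigenline, and we must show that it is rational. If it is not, then $m_\Phi$ has bounded support by (ii), so it jumps at two distinct points of $E_1$. Each such point $x$ extends $\Phi$ to an active $0$-flag. Thus $B^px-x\in\Z^n$, and $x\in\Q^n$ since $B^p-I$ is invertible. The difference of the two points is a nonzero rational vector in $V_\Phi$, a contradiction.

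For $r\geq2$, the function $m_\Phi$ is not constant, by the claim if $r<n$ and by assumption if $r=n$. So it jumps across some hyperplanes of $E_r$. If these were all parallel, $m_\Phi$ would be constant on the slabs between them. Its jumps would then be nonzero constants, contrary to the claim. Hence $\Phi$ extends to two active $(r-1)$-flags $\Phi',\Phi''$ with $V_{\Phi'}+V_{\Phi''}=V_\Phi$, and the induction hypothesis applies to both.

The case $r=n$ says that $B^p$, and therefore $A^p$, is diagonalizable over $\Q$.
\end{proof}

The first alternative in Theorem \ref{necessary} is also sufficient. Measurable scaling sets of the kind needed were constructed in \cite{gh} and \cite{brs}, and compact ones in \cite{sp}. The following is a polyhedral version of those results.

\begin{lemma}\label{two}
Every expansive integer matrix with $|\det A|=2$ has a simple wavelet set.
\end{lemma}

\begin{proof}
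Choose a Euclidean norm in which $\|B^{-1}\|=\theta<1$, and let $X$ be the Voronoi cell of $\Z^n$ at the origin for this norm. For almost every $x\in X$, let $g(x)$ be the point of $X$ congruent to $B^{-1}x$ modulo $\Z^n$. The map $g$ is affine on each of finitely many polyhedral pieces. It satisfies $\|g(x)\|\leq\theta\|x\|$ and $Bg(x)\equiv x\pmod{\Z^n}$, and it equals $B^{-1}$ on a ball $E\subset X$ about the origin.

Choose $N$ with $g^N(X)\subset E$, and put $\sigma=B^Ng^N$. Then $\sigma(x)\equiv x\pmod{\Z^n}$, and $\sigma$ is the identity on $E$. So $S=\sigma(X)$ is a polyhedral neighborhood of the origin that tiles under $\Z^n$. Moreover $B^{-1}\sigma(x)=B^Ng^{N+1}(x)=\sigma(g(x))$, so $S\subset BS$. The integer translates of $BS$ cover $\R^n$ exactly twice, and hence $BS\setminus S$ is a wavelet set.
\end{proof}

\begin{corollary}\label{class}
Let $A$ be an expansive integer matrix whose characteristic polynomial is irreducible over $\Q$, or whose eigenvalues all have the same modulus. Then $A$ has a simple wavelet set if and only if $|\det A|=2$ or some positive integer power of $A$ is scalar.
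\end{corollary}

\begin{proof}
Sufficiency is Theorem \ref{main} together with Lemma \ref{two}. For necessity, by Theorem \ref{necessary} we may assume that $A^p$ is diagonalizable over $\Q$. Let $\lambda$ be an eigenvalue of $A^p$. If the characteristic polynomial of $A$ is irreducible, then it divides $z^p-\lambda$. So under either hypothesis all eigenvalues of $A^p$ are $\pm\lambda$, and $A^{2p}=\lambda^2I$.
\end{proof}

\begin{remark}
The integer matrices left undecided are those with $|\det A|>2$ and no scalar power that have a power diagonalizable over $\Q$. Theorem \ref{counter}(b) shows that some of them have simple wavelet sets, and we do not know whether all of them do. In the plane they are exactly the matrices with two integer eigenvalues of different absolute values, such as $\operatorname{diag}(2,3)$. The classification of non-integer matrices without a scalar power also remains open.
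\end{remark}

\end{document}
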